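\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\one}{\mathbf{1}}

\title[Ground states for the fractional plasma problem]{An elementary proof of existence and uniqueness of ground states for the fractional plasma problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chan, Gonz\'alez, Huang, Mainini and Volzone on ground states of $\Ds u=a(u-\C)_+^p$ in $\R^N$, for all $p\ge1$. Uniqueness follows from the energy identity of a linear ordinary differential equation, and existence from a fixed point argument that is the same in every regime. Neither the Caffarelli--Silvestre extension nor regularity theory is used.
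\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{main}
\Ds u=a(u-\C)_+^p\quad\text{in }\R^N,
\end{equation}
with $t_+=\max\{t,0\}$ and
\[
N\ge1,\qquad 0<s<\min\{1,N/2\},\qquad p\ge1,\qquad \C\ge0,\qquad a>0.
\]
A \emph{ground state} is a distributional solution that is bounded, positive, radially decreasing and tends to zero at infinity. ``Decreasing'' is meant in the weak sense. We shall see that ground states are in fact continuous and strictly decreasing.

Put $p_*:=(N+2s)/(N-2s)$. The following two results are due to Chan, Gonz\'alez, Huang, Mainini and Volzone \cite[Theorems 1.1 and 1.2]{CGHMV}. The first deals with the \emph{fractional plasma equation}.

\begin{theorem}\label{th:sub}
If $1\le p<p_*$ and $\C>0$, then \eqref{main} has exactly one ground state.
\end{theorem}

The second deals with critical and supercritical powers.

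\begin{theorem}\label{th:super}
If $p\ge p_*$ and $\C=0$, then for each $b>0$ equation \eqref{main} has exactly one ground state with $u(0)=b$.
\end{theorem}

Our purpose is to prove both theorems, existence included, by elementary means. Besides basic real analysis and the fundamental solution of $\Ds$, we use Helly's selection theorem, Schauder's fixed point theorem and, if $N=1$, the injectivity of the Laplace transform.

\subsection*{The plasma problem and earlier proofs}
For $s=1$, equation \eqref{main} comes from a free boundary model of confined plasma \cite{Temam}, and its entire ground states can be found by ODE methods \cite{FW}. For $s<1$, the density $\rho=\Ds u$ is a steady state of an aggregation-diffusion equation with diffusion exponent $m=1+1/p$. In that setting, existence and uniqueness for $p<N/(N-2s)$ were obtained in \cite{CHMV} and \cite{CCH} respectively; see also \cite{DYY} for $p\le 1$. These works include the range $p<1$, which lies outside the two theorems and is not treated here.

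The proof in \cite{CGHMV} starts from the observation that, by convexity, the difference of two solutions solves a linear equation with a monotone potential. It then follows Frank, Lenzmann and Silvestre \cite{FLS}: the difference is extended to a half-space as in \cite{CS}, and a Hamiltonian going back to Cabr\'e and Sire \cite{CabreSire} is shown to be monotone. This calls for regularity of the solutions, a study of the potential at the two free boundaries, and estimates on the extension, which differ between the regimes. Existence is obtained for $p<p_*$ by minimization and a bootstrap. The case $p=p_*$ rests on the classification in \cite{CLO}, and existence for $p>p_*$ on the bifurcation and blow-up argument of \cite{ACGW}.

\subsection*{The present approach}
We keep from \cite{CGHMV} the monotone potential and the use of scaling, and from \cite{CabreSire,FLS} the idea of multiplying by the radial derivative. The main simplification is Lemma \ref{lem:sign}, an integrated form of their monotonicity formula. We prove it by writing $(-\Delta)^{-s}$ as a positive superposition of the resolvents $(\lambda-\Delta)^{-1}$; for each resolvent it is the usual energy identity of a radial ODE. In this form the argument needs only that the solutions be continuous and monotone, so the free boundaries and the rate of decay play no role.

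The resolvent formula is classical \cite{Bal}, and it has been used to derive fractional virial identities, for instance in \cite{BHL}. In dimension one, the extension was already avoided by Ahrend and Lenzmann \cite{AL} and by Lanz and Lenzmann \cite{LL} for exponential nonlinearities. For $N=1$, Lemma \ref{lem:sign} reduces to a Laplace transform argument of the kind used in \cite{LL}.

For existence we prescribe $u(0)-\C$ and let $\C$ be an unknown. The scheme of cutting off, finding a fixed point and removing the cutoff is that of the nonlocal shooting method in \cite{LL}. In our case the a priori bound follows by comparing the solution at the radii $r$ and $2r$. As in ODE shooting, a Pohozaev identity then decides whether $\C$ vanishes.

\subsection*{Organization of the paper}
Section \ref{sec:prel} turns \eqref{main} into an integral equation. Sections \ref{sec:uniq} and \ref{sec:ex} show that each positive value of $u(0)-\C$ corresponds to exactly one pair $(u,\C)$. Section \ref{sec:reg} determines when $\C>0$ and concludes the proofs.

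\section{Preliminaries: Riesz potentials and the integral equation}\label{sec:prel}

Replacing $u(x)$ by $u(a^{-1/(2s)}x)$, we assume from now on that $a=1$. Radial functions are also regarded as functions of $r=|x|$. Integrals such as $\int w\,df$ are Stieltjes integrals in $r$. They involve only continuous functions of bounded variation, for which integration by parts and the chain rule hold in the usual form.

\subsection{Potentials of decreasing densities}
The Riesz potential of $\rho$ is
\[
I\rho:=k*\rho,\qquad k(x):=\frac{\Gamma(N/2-s)}{4^s\pi^{N/2}\Gamma(s)}\,|x|^{2s-N}.
\]
Let $\D$ be the set of bounded, nonnegative, radially decreasing functions $\rho$ with $I\rho(0)<\infty$. They vanish at infinity, since $k\notin L^1(\R^N)$.

\begin{lemma}\label{lem:riesz}
Let $\rho\in\D$. Then $I\rho$ is continuous, radial and vanishes at infinity. It is strictly decreasing unless $\rho=0$ a.e. Moreover, there is $\kappa=\kappa(N,s)>0$ such that
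\begin{equation}\label{gap}
I\rho(r)-I\rho(2r)\ge\kappa\, r^{2s}\big(\rho(r)-\rho(2r)\big)\qquad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $h(x):=I\one_{B_1}(x)=\int_{B_1(x)}k$ is continuous, radial and vanishes at infinity. It is strictly decreasing: if $0\le r<r'$, reflection in the hyperplane $\{y_1=(r+r')/2\}$ maps $B_1(re_1)\setminus B_1(r'e_1)$ onto $B_1(r'e_1)\setminus B_1(re_1)$ and strictly increases $|y|$ on the first set.

For $\tau>0$ let $R_\tau<\infty$ be the radius of the ball $\{\rho>\tau\}$. By the layer cake formula,
\[
I\rho(x)=\int_{\{\tau>0\,:\,R_\tau>0\}}R_\tau^{2s}\,h(x/R_\tau)\,d\tau .
\]
The integrand is dominated by its value at $x=0$, so $I\rho$ inherits the above properties from $h$. If $\rho(2r)<\tau<\rho(r)$, then $r\le R_\tau\le2r$. Keeping only these levels in the formula for $I\rho(r)-I\rho(2r)$ gives \eqref{gap} with $\kappa=\min_{1/2\le\sigma\le1}\big(h(\sigma)-h(2\sigma)\big)$.
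\end{proof}

\subsection{Distributional solutions}
For bounded $u$ and $\rho$, the equation $\Ds u=\rho$ means that $\int u\,\Ds\varphi=\int\rho\,\varphi$ for all $\varphi\in C_c^\infty(\R^N)$. Here
\begin{equation}\label{singular}
\Ds\varphi(x)=C_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{\varphi(x)-\varphi(y)}{|x-y|^{N+2s}}\,dy,\qquad C_{N,s}>0,
\end{equation}
is the operator with symbol $|\xi|^{2s}$, and $\Ds\varphi\in L^1(\R^N)$. Since $k$ is its fundamental solution (see \cite[Chapter V, \S1]{Stein}), we have $\Ds I\rho=\rho$ for bounded $\rho$ with compact support. By dominated convergence the same holds for all $\rho\in\D$.

\begin{lemma}\label{lem:integral}
Up to modification on a null set, the ground states are exactly the functions $u\not\equiv0$ such that
\begin{equation}\label{integral}
\rho:=(u-\C)_+^p\in\D\qquad\text{and}\qquad u=I\rho .
\end{equation}
In particular they are continuous and satisfy $u(0)>\C$.
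\end{lemma}

\begin{proof}
A nontrivial solution of \eqref{integral} is a ground state, by Lemma \ref{lem:riesz} and the identity $\Ds I\rho=\rho$.

For the converse we recall the maximum principle: if $z$ is bounded, vanishes at infinity and $\Ds z\ge0$ in distributions, then $z\ge0$ a.e. Indeed, a mollification of $z$ satisfies the inequality pointwise, so by \eqref{singular} it cannot have a negative global minimum.

Let $u$ be a ground state and $\rho=(u-\C)_+^p$. Taking $z=u-I(\rho\one_{B_L})$ and using the continuity of the potential, we get $I(\rho\one_{B_L})(0)\le\|u\|_\infty$ for every $L$. Hence $\rho\in\D$. Taking $z=\pm(u-I\rho)$ now gives $u=I\rho$ a.e. Finally, $u(0)\le\C$ would give $\rho\equiv0$ and so $u\equiv0$.
\end{proof}

\section{Uniqueness for all exponents}\label{sec:uniq}

We begin with a linear inequality, which makes no reference to equation \eqref{main}.

\begin{lemma}\label{lem:sign}
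Let $\rho_1,\rho_2\in\D$ be continuous, and put $f=\rho_1-\rho_2$ and $w=If-If(0)$. If $f\not\equiv0$, then
\[
\int_0^\infty w\,df>0 .
\]
\end{lemma}

\begin{proof}
Let $H_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For $\lambda>0$, the kernel of $(\lambda-\Delta)^{-1}$ is $G_\lambda=\int_0^\infty e^{-\lambda t}H_t\,dt$. It is positive, and it belongs to $W^{1,1}(\R^N)$ because $\|H_t\|_1=1$ and $\|\nabla H_t\|_1=c_Nt^{-1/2}$. Also,
\begin{equation}\label{resolvent}
k=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}H_t\,dt=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{-s}G_\lambda\,d\lambda .
\end{equation}

Put $\phi_\lambda=G_\lambda*f$. Since $f$ is continuous, radial and vanishes at infinity, $\phi_\lambda$ is a radial $C^1$ function, $\phi_\lambda'(0)=0$, and both $\phi_\lambda$ and $\phi_\lambda'$ vanish at infinity. It solves
\[
\phi_\lambda''+\frac{N-1}{r}\,\phi_\lambda'-\lambda\phi_\lambda=-f\qquad\text{on }(0,\infty)
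\]
in distributions, hence classically. Multiplying by $\phi_\lambda'$ and integrating in $dr$, we obtain
\[
Q(\lambda):=\frac\lambda2\,\phi_\lambda(0)^2+\int_0^\infty\frac{N-1}{r}\,\phi_\lambda'(r)^2\,dr
=-\lim_{R\to\infty}\int_0^R f\phi_\lambda'\,dr
=\int_0^\infty\big(\phi_\lambda-\phi_\lambda(0)\big)\,df .
\]
Therefore, by \eqref{resolvent},
\[
\int_0^\infty w\,df=\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{-s}Q(\lambda)\,d\lambda .
\]
Fubini's theorem applies because $df$ is a finite signed measure and, for every $r$,
\[
\frac{\sin\pi s}{\pi}\int_0^\infty\lambda^{-s}|\phi_\lambda(r)|\,d\lambda\le I(\rho_1+\rho_2)(r)\le I(\rho_1+\rho_2)(0).
\]

Clearly $Q\ge0$. If $N\ge2$, then $Q(\lambda)=0$ would make $\phi_\lambda$ constant, hence zero, and so $f\equiv0$. Thus $Q>0$. If $N=1$, then $G_\lambda(x)=e^{-\sqrt\lambda|x|}/(2\sqrt\lambda)$, so that
\[
Q(\lambda)=\frac12\Big(\int_0^\infty e^{-\sqrt\lambda\,r}f(r)\,dr\Big)^2 .
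\]
This function is continuous, and it is not identically zero because the Laplace transform is injective. In both cases the integral is positive.
\end{proof}

For two ground states, the convexity of the nonlinearity gives the opposite sign.

\begin{proposition}\label{prop:uniq}
Let $p\ge1$, and let $u_1,u_2$ be ground states with constants $\C_1,\C_2\ge0$. If $u_1(0)-\C_1=u_2(0)-\C_2$, then $u_1\equiv u_2$ and $\C_1=\C_2$.
\end{proposition}

\begin{proof}
Let $g(t)=t_+^p$, $v_i=u_i-\C_i$, $\rho_i=g(v_i)$, $f=\rho_1-\rho_2$ and $w=v_1-v_2$. Since $w(0)=0$, Lemma \ref{lem:integral} gives $w=If-If(0)$. Moreover $f=Vw$, where
\[
V(r)=\int_0^1g'\big(\theta v_1(r)+(1-\theta)v_2(r)\big)\,d\theta
\]
and $g'$ is the right derivative. As $g'$ is nonnegative and nondecreasing, $V$ is nonnegative and decreasing. Hence, for $0<\tau<V(0)$, the set $\{V>\tau\}$ is an interval with endpoints $0$ and $r_\tau\in[0,\infty]$. We have $w(0)=0$, $f(\infty)=0$ and $w(\infty)=\C_2-\C_1$. Integration by parts and the layer cake formula therefore give
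\[
\int_0^\infty w\,df=-\int_0^\infty Vw\,dw=-\int_0^{V(0)}\!\!\int_0^{r_\tau}w\,dw\,d\tau=-\frac12\int_0^{V(0)}w(r_\tau)^2\,d\tau\le0 .
\]
By Lemma \ref{lem:sign}, $f\equiv0$. Thus $u_1=I\rho_1=I\rho_2=u_2$, and then $\C_1=\C_2$.
\end{proof}

\section{Existence for all exponents}\label{sec:ex}

With $\kappa$ as in \eqref{gap} and $A=4^s/\kappa$, define
\[
\Psi(x):=\begin{cases}
\one_{\{|x|^{2s}\le A\}}&\text{if }p=1,\\[2pt]
\min\big\{1,\,(A|x|^{-2s})^{p/(p-1)}\big\}&\text{if }p>1.
\end{cases}
\]
Then $\Psi\in\D$; for $p>1$ this holds because $2sp/(p-1)>2s$.

\begin{proposition}\label{prop:ex}
For every $p\ge1$ there are a constant $\C\ge0$ and a corresponding ground state $u$ such that $u(0)-\C=1$ and $(u-\C)_+^p\le\Psi$.
\end{proposition}

\begin{proof}
\emph{Step 1: a truncated problem.} For $L>0$, let $X_L$ be the set of radially decreasing functions $\rho:\R^N\to[0,1]$ that vanish outside $B_L$. It is a convex subset of $L^1(\R^N)$, and it is compact by Helly's theorem. By Lemma \ref{lem:riesz}, the map
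\[
T\rho:=\one_{B_L}\big(1+I\rho-I\rho(0)\big)_+^p
\]
sends $X_L$ into itself. It is continuous, since for $\rho,\tilde\rho\in X_L$ and every $\varepsilon>0$,
\[
\|I\rho-I\tilde\rho\|_\infty\le\int_{B_\varepsilon}k\,dx+k(\varepsilon)\|\rho-\tilde\rho\|_1 .
\]
By Schauder's theorem $T$ has a fixed point
\[
\rho_L=\one_{B_L}(v_L)_+^p,\qquad v_L:=1+I\rho_L-I\rho_L(0).
\]
Since $v_L$ is continuous and $v_L(0)=1$, the density $\rho_L$ is positive near the origin. Hence $v_L$ is strictly decreasing.

\emph{Step 2: a bound independent of $L$.} Let $r>0$ be such that $\rho_L(2r)>0$. Then $\rho_L=v_L^p$ at both $r$ and $2r$, and \eqref{gap} yields
\[
v_L(r)-v_L(2r)\ge\kappa r^{2s}\big(v_L(r)^p-v_L(2r)^p\big)\ge\kappa r^{2s}\,v_L(2r)^{p-1}\big(v_L(r)-v_L(2r)\big).
\]
Dividing by $v_L(r)-v_L(2r)>0$, we find that $|x|^{2s}\rho_L(x)^{(p-1)/p}\le A$ wherever $\rho_L(x)>0$. Thus $\rho_L\le\Psi$.

\emph{Step 3: the limit.} By Helly's theorem, $\rho_L$ converges pointwise along a sequence $L\to\infty$ to some $\rho\in\D$ with $\rho\le\Psi$. As $I\Psi$ is finite everywhere, dominated convergence gives $I\rho_L\to u:=I\rho$ pointwise. Therefore $\rho=(u-\C)_+^p$ with $\C:=u(0)-1$. Both $u$ and $\rho$ vanish at infinity, which forces $\C\ge0$. In particular $u(0)\ge1$, and $u$ is a ground state by Lemma \ref{lem:integral}.
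\end{proof}

\section{The role of the critical exponent: proof of Theorems \ref{th:sub} and \ref{th:super}}\label{sec:reg}

It remains to decide whether the constant in Proposition \ref{prop:ex} is positive. We use the Pohozaev identity. Its derivation from dilations is well known (compare \cite{RS}); we give a version that does not require $u$ to be differentiable.

\begin{lemma}\label{lem:poh}
Let $u$ be a ground state and $\rho=(u-\C)_+^p$. If $\rho u\in L^1(\R^N)$, then
\begin{equation}\label{poh}
\int_{\R^N}\rho\,(u-\C)\,dx=\frac{p+1}{p_*+1}\int_{\R^N}\rho\,u\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $t>0$ let
\[
E(t):=\int_{\R^N}\rho(x)\,u(x/t)\,dx=\int_{\R^N}\int_{\R^N}\rho(x)\rho(y)\,k(x/t-y)\,dx\,dy .
\]
Since $k$ is even and homogeneous, $E(t)=t^{N-2s}E(1/t)$.

Let $\nu$ be the positive measure $-du$ on $(0,\infty)$, and let $M(r)=\int_{B_r}\rho$. Writing $u(x/t)=\nu\big((|x|/t,\infty)\big)$, we get $E(t)=\int_0^\infty M(tr)\,d\nu(r)$. As $\rho$ is continuous and decreasing, $M$ is $C^1$ and
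\[
rM'(r)=N|B_r|\rho(r)\le NM(r),\qquad M(2r)\le2^NM(r).
\]
So for $1/2\le t\le2$ we have $0\le\partial_t[M(tr)]\le2^{N+1}NM(r)$, and the right-hand side is $\nu$-integrable because $E(1)<\infty$. We may thus differentiate under the integral:
\[
E'(1)=N\int_0^\infty|B_r|\,\rho(r)\,d\nu(r)=N\int_{\R^N}\int_{|x|}^\infty\rho\,d\nu\,dx=\frac N{p+1}\int_{\R^N}(u-\C)_+^{p+1}\,dx .
\]
On the other hand, $E(t)=t^{N-2s}E(1/t)$ gives $2E'(1)=(N-2s)E(1)$. This is \eqref{poh}, since $p_*+1=2N/(N-2s)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:sub} and \ref{th:super}]
Let $(\bar u,\bar\C)$ be the pair given by Proposition \ref{prop:ex}, and let $\bar\rho=(\bar u-\bar\C)_+^p$. For each $b>0$, the function
\[
u_b(x):=b\,\bar u\big(b^{(p-1)/(2s)}x\big)
\]
is a ground state with constant $b\bar\C$, and $u_b(0)-b\bar\C=b$. Conversely, let $u$ be any ground state, with constant $\C\geq 0$. Then $b:=u(0)-\C$ is positive by Lemma \ref{lem:integral}, and Proposition \ref{prop:uniq} gives
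\begin{equation}\label{family}
(u,\C)=(u_b,\,b\bar\C).
\end{equation}

Let $1\le p<p_*$. Then $\Psi^{1+1/p}\in L^1(\R^N)$: this is clear for $p=1$, and for $p>1$ it follows from $2s(p+1)/(p-1)>N$. If $\bar\C$ were zero, then $\bar\rho\bar u=\bar\rho^{1+1/p}\le\Psi^{1+1/p}$ would be integrable, and \eqref{poh} would give $p=p_*$. Hence $\bar\C>0$. By \eqref{family}, for each $\C>0$ there is exactly one ground state, namely $u_b$ with $b=\C/\bar\C$. This proves Theorem \ref{th:sub}.

Let $p\ge p_*$. If $\bar\C$ were positive, then $\bar\rho$ would have compact support, and \eqref{poh} would give $p<p_*$. Hence $\bar\C=0$. By \eqref{family}, $u_b$ is the only ground state with $\C=0$ and $u(0)=b$. This proves Theorem \ref{th:super}, and also shows that there is no ground state with $\C>0$ in this range.
\end{proof}

\end{document}
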